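\documentclass[12pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bN}{\mathcal{N}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\discm}{\textup{disc-}\mathfrak{m}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Products of linear forms over function fields]
{Minima of products of linear forms over function fields: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Guo, Liu and Shi determined the largest possible minimum of a product of $n$
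linear forms of determinant one over $\F_q((t^{-1}))$, for $n$ up to about
$q+2\sqrt q$. We give a short proof of their theorem in its full range. One
inequality comes from a volume count and the pigeonhole principle. The other
comes from an explicit matrix which, after rescaling, is triangular modulo the
maximal ideal. The agreement with minimal discriminants follows as well.
\end{abstract}

\maketitle

\section{Introduction}

It is an old problem to decide how small a product of real linear forms must
become at nonzero integer points, see \cite{Hurwitz}, \cite{Davenport} and
\cite{Rogers}. Mahler \cite{Mahler} carried the geometry of numbers over to
fields of power series, and Armitage \cite{Armitage57}, \cite{Armitage71} took up
products of linear forms in that setting. The purpose of this note is to give a
short proof of the main theorem of Guo, Liu and Shi \cite{GLS} on this problem.

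Let $\F$ be the field with $q=p^e$ elements, $p$ prime. Put $R=\F[t]$ and
$\K=\F((t^{-1}))$, with the usual absolute value normalized by $|t|=q$. Write
$\fo=\F[[t^{-1}]]$ and $\fp=t^{-1}\fo$.

For $n\ge2$, the rows of a matrix $g\in\GL_n(\K)$ are linear forms
$l_1,\dots,l_n$, and we denote their product by $L_g$. Define
\[
\bN(L_g)=\inf_{0\neq\bx\in R^n}|L_g(\bx)|,\qquad
\fm_n=\inf_{g\in\GL_n(\K)}\frac{|\det g|}{\bN(L_g)},
\]
where the quotient is $\infty$ if $\bN(L_g)=0$. The quotient does not change when
a row of $g$ is multiplied by a nonzero scalar. Thus $\fm_n^{-1}$ is the supremum
of $\bN(L_g)$ over $g\in\SL_n(\K)$.

\begin{thm}[{\cite[Theorem 1.1]{GLS}}]\label{thm;main}
Let $m=\lfloor2\sqrt q\rfloor$ and
\[
N_q=\begin{cases}
4&\text{if } q=2,\\
q+m&\text{if $p\mid m$, $e$ is odd and $e\ge5$},\\
q+m+1&\text{otherwise}.
\end{cases}
\]
Then $\fm_n=q^{n-1}$ for $2\le n\le q+1$, and $\fm_n=q^n$ for $q+2\le n\le N_q$.
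\end{thm}

These values have an arithmetic meaning. An extension $k/\F(t)$ of degree $n$ is
\emph{split at $\infty$} if it admits $n$ distinct $\F(t)$-embeddings
$\sigma_1,\dots,\sigma_n$ into $\K$. Let $\omega_1,\dots,\omega_n$ be an $R$-basis
of the integral closure of $R$ in $k$. The discriminant of $k$ is
$d_k=\det(\sigma_i(\omega_j))^2$, and $\discm_n$ denotes the least value of
$|d_k|^{1/2}$ over all such $k$. The form attached to the matrix
$(\sigma_i(\omega_j))$ is a norm form, so it maps $R^n\setminus\{0\}$ into
$R\setminus\{0\}$. Hence
\begin{equation}\label{eq;disc}
\fm_n\le\discm_n .
\end{equation}

\begin{thm}[{\cite[Theorem 1.2]{GLS}}]\label{thm;compare}
Equality holds in \eqref{eq;disc} for $2\le n\le N_q$.
\end{thm}

Over the reals, the corresponding equality is due to Hurwitz \cite{Hurwitz} for
$n=2$ and to Davenport \cite{Davenport} for $n=3$.

We treat the two bounds for $\fm_n$ separately. In \cite{GLS} the lower bound
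rests on a reduction theory for diagonal orbits, built from successive minima by
an inductive refinement of bases. We replace that theory by one volume count,
which supplies a plane over $\F$ consisting of short lattice vectors.

\begin{thm}\label{thm;lower}
For every $n\ge2$ we have $\log_q\fm_n\ge n-2+\lceil n/(q+1)\rceil$.
\end{thm}

The upper bound in \cite{GLS} passes from the discriminant to the different and
then, by the Riemann--Hurwitz formula, to the genus. The minimal genus is studied
with the Riemann--Roch theorem, Hensel's lemma and Serre's bound. We bypass these
steps by writing down a matrix whose determinant can be read off from its
diagonal.

\begin{thm}\label{thm;upper}
For $2\le n\le N_q$ there is $g\in\GL_n(\K)$ with $\bN(L_g)\ge1$ and
\[
|\det g|=\begin{cases}
q^{n-1}&\text{if } n\le q+1,\\
q^n&\text{if } n\ge q+2.
\end{cases}
\]
\end{thm}

Apart from basic facts about Haar measure and curves, we quote only the classical
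existence theorem for elliptic curves with a given number of points
(Theorem~\ref{thm;DW}). It accounts for the number $N_q$, and \cite{GLS} relies
on it too. No result of \cite{GLS} is assumed.

Several ideas are borrowed. The volume count is the analogue of Minkowski's
linear forms theorem, see \cite{Mahler} and \cite{Tornheim}.
Theorem~\ref{thm;lower} and its pigeonhole step are from
\cite[Proposition 2.10]{GLS}, where that step is applied to a reduced basis. The
use of curves of genus zero and one, with $t$ a sum of functions having two poles,
follows \cite[\S4]{GLS}. As we recall them, Armitage's papers already contain the
value $q^{n-1}$ for $n\le q+1$ and compare Minkowski-type bounds with norm forms
of curves. We have not been able to consult them, and we claim no priority for
those ideas. The contribution here is the shorter route, in particular the
triangular matrix of Lemma~\ref{lem;matrix}.

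\section{Geometry of numbers over Laurent series}

In this section we prove Theorem~\ref{thm;lower}. We begin by counting the
lattice points in the unit cube $\fo^n\subset\K^n$.

\begin{lem}\label{lem;count}
For $g\in\GL_n(\K)$, the $\F$-vector space $V=\{\bx\in R^n:g\bx\in\fo^n\}$ has at
least $q^n/|\det g|$ elements.
\end{lem}

\begin{proof}
Let $D=\fp\times\dots\times\fp$, so that $\K^n=R^n\oplus D$, and let $\mu$ be the
Haar measure on $\K^n$ with $\mu(D)=1$. The additive group $B=g^{-1}\fo^n$ has
measure $q^n/|\det g|$. Each set $B\cap(\by+R^n)$ is empty or a coset of
$V=B\cap R^n$. Therefore
\[
\mu(B)=\int_D\#\bigl(B\cap(\by+R^n)\bigr)\,d\mu(\by)\le\#V.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;lower}]
Let $g\in\GL_n(\K)$. After multiplying one row by a power of $t$, we may assume
$|\det g|=q^{n-2}$. By Lemma~\ref{lem;count}, $V$ contains a two-dimensional
$\F$-subspace $W$. Each of the $n$ linear maps
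\[
W\to\fo/\fp=\F,\qquad\bx\mapsto l_i(\bx)\bmod\fp,
\]
vanishes on at least one of the $q+1$ lines of $W$. So at least
$r=\lceil n/(q+1)\rceil$ of them vanish on a common line. For $\bx\ne0$ on this
line, all the $l_i(\bx)$ lie in $\fo$ and at least $r$ of them lie in $\fp$. Hence
$|L_g(\bx)|\le q^{-r}$, and $|\det g|/\bN(L_g)\ge q^{n-2+r}$.
\end{proof}

\section{Algebraic construction of extremal forms}

In this section we prove Theorem~\ref{thm;upper} and deduce
Theorems~\ref{thm;main} and~\ref{thm;compare}. Let $C$ be a smooth projective
geometrically irreducible curve over $\F$, with function field $k$. We use two
standard facts \cite[Theorems 4.2.6 and 1.4.11]{Stichtenoth}. First, functions on
$C$ have Laurent expansions over $\F$ in any uniformizer at a rational point.
Second, a nonconstant $f\in k$ has exactly $[k:\F(f)]$ zeros and as many poles,
counted with multiplicity and degree.

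\begin{lem}\label{lem;matrix}
Let $P_1,\dots,P_n$ be distinct rational points of $C$, and let $d\ge1$. Suppose
$k$ contains functions with the following poles and no others:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $t$, with a simple pole at each of $P_1,\dots,P_n$;
\item $u_j$ for $1<j<n$, with a simple pole at $P_j$ and at most a simple pole
at $P_n$;
\item $X$, with a pole of order $d$ at $P_n$.
\end{enumerate}
Then there is $g\in\GL_n(\K)$ with $|\det g|=q^{n-2+d}$ and $\bN(L_g)\ge1$.
\end{lem}

\begin{proof}
By (i), $t^{-1}$ is a uniformizer at each $P_i$. Expansion at $P_i$ gives an
$\F(t)$-embedding $\sigma_i:k\to\K$ with $|\sigma_i(f)|=q^{-\ord_{P_i}f}$. Put
\[
(\alpha_1,\dots,\alpha_n)=(1,u_2,\dots,u_{n-1},X),\qquad
g=(\sigma_i(\alpha_j))_{i,j}.
\]
Divide columns $2,\dots,n-1$ of $g$ by $t$, and the last column by $t^d$. By (ii)
and (iii), the new matrix has entries in $\fo$ and units on the diagonal. Its
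entries above the diagonal lie in $\fp$, because $\alpha_j$ is regular at $P_i$
for $i<j$. So its determinant is a unit, and $|\det g|=q^{n-2+d}$.

Let $0\ne\bx\in R^n$ and $f=x_1\alpha_1+\dots+x_n\alpha_n\in k$. The coordinates
of $g\bx\neq0$ are the $\sigma_i(f)$, so $f\ne0$. All poles of $f$ are among the
$P_i$, and the divisor of $f$ has degree zero. Hence $\sum_i\ord_{P_i}f\le0$, and
\[
|L_g(\bx)|=\prod_{i=1}^nq^{-\ord_{P_i}f}\ge1.\qedhere
\]
\end{proof}

For $n\ge q+2$ the projective line has too few rational points, and we use an
elliptic curve instead. The following is part of a theorem of Deuring
\cite{Deuring} and Waterhouse \cite[Theorem 4.1]{Waterhouse}.

\begin{thm}\label{thm;DW}
Let $b$ be an integer with $b^2\le4q$. If $p\nmid b$ or $b^2=4q$, then some
elliptic curve over $\F$ has exactly $q+1+b$ rational points.
\end{thm}

The next consequence is well known, see \cite[Theorem 2.6.3]{Serre}. We include
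the deduction for completeness.

\begin{lem}\label{lem;points}
Some elliptic curve over $\F$ has $N_q$ rational points.
\end{lem}

\begin{proof}
Take $b=1$ if $q=2$. For $q>2$, take $b=m$ if $p\nmid m$ or $e$ is even, and take
$b=m-1$ if $p\mid m$ and $e\ge5$ is odd. This leaves $q>2$ with $p\mid m$ and
$e\in\{1,3\}$. If $e=1$, then $p\le2\sqrt p$, so $q=3$, and the curve
$Y^2=X^3-X+1$ has $7=N_3$ points. If $e=3$, then $4p-(m/p)^2$ is a positive
integer congruent to $0$ or $3$ modulo $4$. Hence
$3p^2\le4p^3-m^2\le2m<4p^{3/2}$, which is impossible for $p\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;upper}]
Suppose $n\le q+1$. Let $C$ be the projective line with coordinate $X$. Let
$P_n=\infty$, and let $P_1,\dots,P_{n-1}$ be given by distinct elements
$a_1,\dots,a_{n-1}$ of $\F$. Lemma~\ref{lem;matrix} applies with $d=1$ and
\[
u_j=\frac1{X-a_j},\qquad t=X+u_1+\dots+u_{n-1}.
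\]

Suppose $q+2\le n\le N_q$. Let $C$ be the curve of Lemma~\ref{lem;points}, in
Weierstrass form $Y^2+h(X)Y=F(X)$ with $\deg h\le1$ and $F$ a monic cubic. Let
$P_n$ be the point at infinity. It is the only pole of $X$ and of $Y$, of order
$2$ and $3$ respectively. Choose distinct affine rational points $P_j=(a_j,b_j)$
for $1\le j<n$, and put
\[
u_j=\frac{Y+b_j+h(a_j)}{X-a_j}.
\]
The divisor of zeros of the denominator is $P_j+P_j'$, where
$P_j'=(a_j,-b_j-h(a_j))$ may equal $P_j$. The numerator vanishes at $P_j'$. So
$u_j$ has at most a simple pole at $P_j$, and no other affine pole. At $P_n$ it
has a simple pole, with the same leading term as $Y/X$. The pole at $P_j$ does
occur, since otherwise $k=\F(u_j)$ and $C$ would be rational.

Choose $c\in\F$ different from $0$ and $2-n$. This is possible even for $q=2$,
since then $n=4$ and $2-n=0$ in $\F$. Put
\[
t=cu_1+u_2+\dots+u_{n-1}.
\]
For $j<n$, exactly one summand has a pole at $P_j$. At $P_n$ the leading term of
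$t$ is that of $(c+n-2)Y/X$. Thus $t$ has a simple pole at every $P_i$ and no
other pole, and Lemma~\ref{lem;matrix} applies with $d=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;main}]
Theorem~\ref{thm;lower} gives $\fm_n\ge q^{n-1}$ for all $n\ge2$, and
$\fm_n\ge q^n$ for $n\ge q+2$. Theorem~\ref{thm;upper} gives the opposite
inequalities in the stated ranges.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm;compare}]
Take $k$ and $g$ from the construction above, so that $|\det g|=\fm_n$. Since $t$
has $n$ poles, $[k:\F(t)]=n$. The $\sigma_i$ induce distinct valuations, so $k$ is
split at $\infty$. The $\alpha_j$ are integral over $R$, because their poles are
among those of $t$. Hence $g=(\sigma_i(\omega_j))M$ for an integral basis
$\omega_1,\dots,\omega_n$ of $k$ and a nonsingular matrix $M$ with entries in $R$.
It follows that
\[
\discm_n\le|d_k|^{1/2}\le|\det g|=\fm_n,
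\]
and \eqref{eq;disc} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Armitage57}
J.~V. Armitage, \emph{The product of $n$ linear forms in a field of series},
Mathematika \textbf{4} (1957), 132--137.

\bibitem{Armitage71}
J.~V. Armitage, \emph{The product of $N$ linear forms in a field of series and
the Riemann hypothesis for curves}, Bull. Soc. Math. France M\'em. \textbf{25}
(1971), 17--27.

\bibitem{Davenport}
H.~Davenport, \emph{On the product of three homogeneous linear forms (II)},
Proc. London Math. Soc. (2) \textbf{44} (1938), 412--431.

\bibitem{Deuring}
M.~Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer
Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941),
197--272.

\bibitem{GLS}
W.~Guo, X.~Liu and R.~Shi, \emph{The product of linear forms over function
fields}, arXiv:2411.12264 (2024).

\bibitem{Hurwitz}
A.~Hurwitz, \emph{Ueber die angen\"aherte Darstellung der Irrationalzahlen durch
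rationale Br\"uche}, Math. Ann. \textbf{39} (1891), 279--284.

\bibitem{Mahler}
K.~Mahler, \emph{An analogue to Minkowski's geometry of numbers in a field of
series}, Ann. of Math. (2) \textbf{42} (1941), 488--522.

\bibitem{Rogers}
C.~A. Rogers, \emph{The product of $n$ real homogeneous linear forms},
Acta Math. \textbf{82} (1950), 185--208.

\bibitem{Serre}
J.-P. Serre, \emph{Rational points on curves over finite fields}, Documents
Math\'ematiques 18, Soci\'et\'e Math\'ematique de France, 2020.

\bibitem{Stichtenoth}
H.~Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate
Texts in Mathematics 254, Springer, 2009.

\bibitem{Tornheim}
L.~Tornheim, \emph{Linear forms in function fields}, Bull. Amer. Math. Soc.
\textbf{47} (1941), 126--127.

\bibitem{Waterhouse}
W.~C. Waterhouse, \emph{Abelian varieties over finite fields}, Ann. Sci. \'Ecole
Norm. Sup. (4) \textbf{2} (1969), 521--560.

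\end{thebibliography}

\end{document}
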